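\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\sf\alph*)},leftmargin=*}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Analytic paraproducts and arbitrary radial weights]
{The algebra of analytic paraproducts on spaces with arbitrary radial weights}
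\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_g$ be the algebra generated by the analytic paraproducts $T_g$, $S_g$ and $M_g$. We estimate from above and below the norm of every operator in $\A_g$ on every Bergman, Fock or mixed norm space defined by a radial measure. No doubling, smoothness or decay condition is imposed, and the constants do not depend on the measure. It follows that boundedness and compactness are described by an explicit Carleson-type condition on a fractional power of $g$, which is the same for all integrability exponents.

We also show that the theory breaks down in three directions. With two symbols, the modulus of $T_gT_h$ approximates any positive compact operator on $H^2$. The single word $T_g^2$ has the same property on every radially weighted Dirichlet space strictly smaller than $H^2$. For a non-radial weight, $T_{g^2}$ may be bounded while $T_g$ is not.
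\end{abstract}
\maketitle

\section{Introduction}

Let $0<R\le\infty$, and let $\H$ be the space of analytic functions on $\D_R=\{|z|<R\}$. By a \emph{radial measure} we mean a Borel probability measure $\mu$ on $(0,\infty)$ with $\sup\operatorname{supp}\mu=R$ and finite moments $\mu_x=\int r^x\,d\mu(r)$, $x\ge0$. For $0<p,q<\infty$, the space $A^{p,q}_\mu$ consists of those $f\in\H$ for which
\[
\|f\|_{p,q}^q:=\int M_p(r,f)^q\,d\mu(r)<\infty,\qquad
M_p(r,f)^p:=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta .
\]
Here $M_p(R,f)$ is understood as a limit. The case $p=q$ contains the Hardy spaces ($\mu=\delta_1$), all Bergman spaces with radial weights ($R=1$), and all Fock spaces with radial weights that contain the polynomials ($R=\infty$).

Each $g\in\H$ induces three \emph{analytic paraproducts},
\[
T_gf(z)=\int_0^zfg'\,d\zeta,\qquad S_gf(z)=\int_0^zf'g\,d\zeta,\qquad M_gf=gf .
\]
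Their finite products are called \emph{$g$-words}. The linear combinations of $g$-words, called \emph{$g$-operators}, form the algebra $\A_g$. On functions vanishing at the origin, every $g$-operator can be written as
\begin{equation}\label{eq:normal}
L=\sum_{n=0}^NT_g^nP_n(S_g),
\end{equation}
where the $P_n$ are polynomials of degree at most $N$ (see \S\ref{ss:kernel}).

The operator $T_g$ is bounded on $H^p$ exactly when $g\in BMOA$, and on the standard Bergman spaces exactly when $g$ is a Bloch function \cite{AC,AS}. For other weights it has been studied class by class: doubling weights in \cite{PR,MP}, smooth rapidly decreasing weights in \cite{PP}, and smooth Fock weights in \cite{CP}.

The study of $\A_g$ was begun by Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez \cite{A1}. In \cite{A2} they characterized the bounded words on Hardy and standard Bergman spaces by conditions on $|\nabla|g|^s|$, treated certain sums of words, and singled out the boundedness of a general $g$-operator as the central question. Cascante, F\`abrega, Pascuas and Pel\'aez extended the theorem on words to smooth rapidly decreasing weights \cite{C2}. For an arbitrary radial weight they proved the \emph{radicality property}: if $T_{g^n}$ is bounded, so is $T_{g^m}$ for $m\le n$ \cite{C1}. They also asked which weights have this property.

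Our purpose is to treat all $g$-operators and all radial measures at once. The measure enters through a single function. For $0<r<R$, let $x_\mu(r)$ be the least $x\ge1$ such that
\begin{equation}\label{eq:balance}
\int_{s\ge r}s^x\,d\mu(s)\ge\int_{s<r}s^x\,d\mu(s).
\end{equation}
Thus $x_\mu(r)$ is the frequency at which half of the mass of a monomial has moved beyond the radius $r$. Consider the Carleson boxes of the disc $\D_r$,
\[
S(r,I):=\{se^{i\theta}:re^{-|I|}<s<r,\ \theta\in I\},
\]
where $I$ is an interval. For a function $u\ge0$ and $k\in\N$, define
\[
[u]_{\mu,k}^2:=\sup_{0<r<R}\ \sup_{|I|\le1/\max(k,x_\mu(r))}\ \frac1{|I|}\int_{S(r,I)}u(z)^2\log\frac r{|z|}\,dA(z),
\]
and write $[u]_\mu:=[u]_{\mu,1}$. Let $\H_k$ be the set of $f\in\H$ with $f(z)=O(z^k)$ at the origin, and let $\|L\|_{(k)}\in[0,\infty]$ be the norm of $L$ on $A^{p,q}_\mu\cap\H_k$.

\begin{theorem}\label{thm:main}
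Let $\mu$ be a radial measure, $0<p,q<\infty$, $k\in\N$ and $g\in\H$. If $L$ is given by \eqref{eq:normal}, then
\[
\|L\|_{(k)}\simeq\sup_{\D_R}|P_0(g)|+\sum_{n=1}^N\bigl[\,|P_n(g)|^{1/n}|g'|\,\bigr]_{\mu,k}^n .
\]
The constants depend only on $p$, $q$ and $N$.
\end{theorem}

For rational $s\ge1$, put $\|g\|_{s,k}:=[\,|g|^{s-1}|g'|\,]_{\mu,k}^{1/s}$ and
\[
\B^s_\mu:=\{g\in\H:\|g\|_{s,1}<\infty\},\qquad
\B^s_{\mu,0}:=\{g\in\B^s_\mu:\lim_{k\to\infty}\|g\|_{s,k}=0\}.
\]
Let $\B^\infty_\mu:=H^\infty(\D_R)$. Since $\A_g$ is spanned by nonempty words, we may take $P_0(0)=0$ in \eqref{eq:normal}.

\begin{theorem}\label{thm:slope}
Let $\mu$ be a radial measure, $0<p,q<\infty$, and let $g\in\H$ be nonconstant. Let $L\in\A_g$ satisfy \eqref{eq:normal} on $\H_1$, where $P_0(0)=0$ and not all the $P_n$ are zero. Put $s=\infty$ if $P_0\ne0$, and otherwise
\[
s=1+\max\{(\deg P_n)/n:P_n\ne0\}.
\]
\begin{enumerate}
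\item $L$ is bounded on $A^{p,q}_\mu$ if and only if $g\in\B^s_\mu$.
\item $L$ is compact on $A^{p,q}_\mu$ if and only if $s<\infty$ and $g\in\B^s_{\mu,0}$.
\item If $L$ is a word of $N$ letters, of which exactly $n$ are $T_g$, then $\|L\|_{(1)}\simeq\|g\|^N_{N/n,1}$ for $n\ge1$, and $\|L\|_{(1)}\simeq\sup|g|^N$ for $n=0$.
\end{enumerate}
\end{theorem}

In particular, none of these properties depends on $p$ or $q$. For $\mu=\delta_1$ we have $x_\mu\equiv1$, and $\B^s_\mu$ is the class $BMOA^s$ of \cite{A2}. For regular weights the condition becomes pointwise (Remark~\ref{rem:regular}). For instance, on the Fock space with weight $e^{-|z|^a}$, the operator $L$ is bounded if and only if $g$ is a polynomial and $s\deg g\le a$.

A general radial measure may have atoms and gaps, and it may alternate between Hardy-like and exponential behaviour. We therefore use neither a Littlewood--Paley formula nor estimates of reproducing kernels. The proof rests on four tools.
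\begin{enumerate}
\item The right hand side in Theorem~\ref{thm:main} is expressed through one family of discs in the range of $g$, the same for all polynomials (Proposition~\ref{prop:discs}).
\item The balance condition \eqref{eq:balance} by itself implies a Hardy-type inequality, which replaces the regularity of the weight (Lemma~\ref{lem:hardy}).
\item A growth lemma of Borel type finds, near any given frequency, a band of monomials from which a test function can be built (Lemma~\ref{lem:test}).
\item Finitely many such test functions imitate a jump, and so recover the integral kernel of $L$ (Lemma~\ref{lem:jump}). This rules out cancellation between words, and replaces the iterated commutators of \cite{A1,A2}.
\end{enumerate}

Our last result shows that the three remaining restrictions (one symbol, a norm of Bergman type, a radial weight) are all needed. For a radial integrable weight $w$ on $\D=\D_1$, let $\mathcal D_w$ be the Dirichlet space with $\|f\|^2=|f(0)|^2+\int_\D|f'|^2w\,dA$. For a Hilbert space operator, put $|W|=(W^*W)^{1/2}$.

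\begin{theorem}\label{thm:limits}\mbox{}
\begin{enumerate}
\item Every positive compact operator on $H^2$ is a norm limit of operators $|T_gT_h|$, where $g$ and $h$ are polynomials.
\item If $\mathcal D_w\subsetneq H^2$, then every positive compact operator on $\mathcal D_w$ is a norm limit of operators $|T_g^2|$, where $g$ is a polynomial. Moreover, the estimate $\|T_g\|^2\lesssim\|T_g^2\|$ fails on $\mathcal D_w$.
\item There are $g\in H^\infty(\D)$ and a positive continuous integrable weight $\omega$ on $\D$ such that $T_{g^2}$ is bounded on $A^2_\omega=\H\cap L^2(\omega\,dA)$, but $T_g$ is not.
\end{enumerate}
\end{theorem}

By {\sf a)} and {\sf b)}, a fixed family of test functions can control the norms of these two-letter words only if it controls the norm of every compact operator. Part {\sf c)} shows that the radicality property of \cite{C1} does not hold for all weights. We do not characterize boundedness in these three situations.

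Section~\ref{s:symbols} studies the classes of symbols, and Section~\ref{s:aux} contains the other three tools. Theorem~\ref{thm:main} is proved in Sections~\ref{s:upper} and~\ref{s:lower}. Theorems~\ref{thm:slope} and~\ref{thm:limits} are proved in the last two sections.

\medskip
\noindent{\bf Notation.}
We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. In Sections~\ref{s:symbols}--\ref{s:lower} the constants never depend on $\mu$, $k$ or $g$, except in Remark~\ref{rem:regular}. The measure $dA$ is planar Lebesgue measure, $D(w,\delta)$ is an open disc, $\T$ is the unit circle, and $\|P\|_D=\sup_D|P|$. A \emph{density} is a continuous function $u\ge0$ on $\D_R$ such that $\log u$ is subharmonic or $u\equiv0$. Products of positive powers of moduli of analytic functions are densities.

\section{Classes of symbols}\label{s:symbols}

Fix $\mu$ and $k$, and put
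\[
x(r):=\max(k,x_\mu(r)),\qquad\ell(r):=1/x(r)\le1 .
\]
The function
\[
x\longmapsto\int_{s\ge r}(s/r)^x\,d\mu(s)-\int_{s<r}(s/r)^x\,d\mu(s)
\]
is continuous, nondecreasing, and positive for large $x$. Hence $x(r)$ is finite, and \eqref{eq:balance} holds for every $x\ge x(r)$. If $x(r)>k$, it holds with equality at $x=x(r)$. Clearly $x(r)$ is nondecreasing in $r$.

We work on one disc $\D_r$, $0<r<R$, at a time. Write $z=re^{i\zeta}$ with $\zeta=\theta+iy$, $y>0$, and put
\[
\tilde g(\zeta):=g(z),\qquad\tilde u(\zeta):=|z|u(z),\qquad\ell:=\ell(r).
\]
Then $[u]_{\mu,k}=\sup_r[u]_r$, where
\begin{equation}\label{eq:level}
[u]_r^2:=\sup_{|I|\le\ell}\frac1{|I|}\int_I\int_0^{|I|}\tilde u^2\,y\,dy\,d\theta .
\end{equation}
Note that $[u]_r$ is finite for every density $u$.

Let $c_0=1/25$ and $\Sigma:=\{0<y<c_0\ell\}$. Let $B_t$ be planar Brownian motion in the $\zeta$-plane, started at $a$ under $\PP_a$, and let $\tau$ be its exit time from $\Sigma$. We need only It\^o's formula, the strong Markov property, and the fact that the expected occupation density is a constant multiple of the Green function \cite{MoP}.

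\begin{lemma}\label{lem:potential}
Let $u$ be a density.
\begin{enumerate}
\item $\tilde u(\theta+iy)\lesssim[u]_r/\min(y,\ell)$ for all $y>0$.
\item $[u]_r^2\simeq\sup_{a\in\Sigma}\E_a\int_0^\tau\tilde u(B_t)^2\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b^2$ be the supremum in \eqref{eq:level} restricted to $|I|\le c_0\ell/2$. For $y\le c_0\ell/4$, the sub-mean value inequality for $\tilde u^2$ on a disc of radius $y/2$ gives $\tilde u(\theta+iy)\lesssim b/y$. The maximum principle for $|z|u(z)$ then gives $\tilde u\lesssim b/\ell$ for larger $y$. This proves {\sf a)}. It also shows that $[u]_r\simeq b$: in a larger box, cover the bottom layer by boundedly many small boxes and use the pointwise bound on the rest.

The Green function of $\Sigma$ is at most $\log|(\zeta-\bar a)/(\zeta-a)|$. By {\sf a)}, the disc $|\zeta-a|<\Im a/2$ contributes $O([u]_r^2)$ to the expectation in {\sf b)}. Off that disc the Green function is $O(y\Im a/|\zeta-\bar a|^2)$. The measure $1_\Sigma\tilde u^2y\,dA$ is a Carleson measure on the half-plane with norm $O([u]_r^2)$, so the rest is also $O([u]_r^2)$ by \cite[Lemma VI.3.3]{G}.

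Conversely, let $I$ have centre $\theta_0$ and length $h\le c_0\ell/2$. The Green function of $\Sigma$ with pole $\theta_0+ih$ dominates that of the strip $\{0<y<2h\}$, which is $\gtrsim y/h$ on $I\times(0,h)$. So the supremum in {\sf b)} is $\gtrsim b^2$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $P$ be a polynomial of degree at most $N$, and let $D=D(w,\delta)$. There is $c>0$, depending only on $N$, such that $|P|\ge c\|P\|_D$ on each of the following sets:
\begin{enumerate}
\item an annulus centred at $w$, of width $c\delta$, inside $\{\delta/4<|v-w|<\delta/2\}$;
\item the complement in $\partial D$ of an open set of normalized length at most $1/24$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $D=\D$ and $P=\prod(v-v_j)$. By the pigeonhole principle, both sets can be chosen at distance $\gtrsim1$ from every $v_j$. There $|v-v_j|\gtrsim1+|v_j|$, while $\|P\|_\D\le\prod(1+|v_j|)$.
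\end{proof}

\begin{definition}
Let $\mathscr D_r(g)$ be the family of discs $D=D(\tilde g(a),\delta)$, with $a\in\Sigma$, such that
\[
\PP_a\bigl(\tilde g(B_t)\notin D\text{ for some }t<\tau\bigr)\ge\tfrac12 .
\]
\end{definition}

The use of such exit estimates to measure $BMOA$ norms goes back to Hayman and Pommerenke \cite{HP}. The iteration in the next proof is the usual argument of Khasminskii.

\begin{proposition}\label{prop:discs}
Let $g\in\H$ and $n\in\N$. Let $P$ be a polynomial of degree at most $N$, and $u=|P(g)|^{1/n}|g'|$. Then
\[
[u]_r^n\simeq\sup\bigl\{\delta^n\|P\|_D:D=D(w,\delta)\in\mathscr D_r(g)\bigr\},
\]
with constants depending only on $n$ and $N$.
\end{proposition}

\begin{proof}
Assume $P\ne0$ and put $\rho=|P|^{1/n}$, so that $\tilde u=\rho(\tilde g)|\tilde g'|$. Given $a\in\Sigma$ and a disc $D$ centred at $\tilde g(a)$, let $\sigma$ be the minimum of $\tau$ and the exit time of $\tilde g(B_t)$ from $D$.

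Let $D=D(\tilde g(a),\delta)\in\mathscr D_r(g)$. Take a smooth subharmonic function $\Phi\ge0$, radial about the centre of $D$, which is $0$ at the centre and $1$ on $\partial D$. We can choose it so that $\Delta\Phi\lesssim\delta^{-2}$ and $\Delta\Phi$ vanishes off the annulus of Lemma~\ref{lem:poly}. Then $\Delta\Phi\lesssim\rho^2/(\delta\|\rho\|_D)^2$. By It\^o's formula and Lemma~\ref{lem:potential},
\[
\frac12\le\E_a\Phi(\tilde g(B_\sigma))
=\frac12\E_a\int_0^\sigma(\Delta\Phi)(\tilde g(B_t))\,|\tilde g'(B_t)|^2\,dt
\lesssim\frac{[u]_r^2}{(\delta\|\rho\|_D)^2}.
\]

For the converse, let $b$ be any number greater than the supremum of $\delta\|\rho\|_D$ over $\mathscr D_r(g)$. Let $\Gamma<\infty$ be the supremum in Lemma~\ref{lem:potential}~{\sf b)}. Given $a\in\Sigma$, choose $D=D(\tilde g(a),\delta)$ with $\delta\|\rho\|_D=b$. Then $D\notin\mathscr D_r(g)$, so $\PP_a(\sigma<\tau)<1/2$. Moreover,
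\[
\E_a\int_0^\sigma\tilde u(B_t)^2\,dt
\le\tfrac12\|\rho\|_D^2\,\E_a|\tilde g(B_\sigma)-\tilde g(a)|^2\le\tfrac12b^2 .
\]
The strong Markov property gives $\Gamma\le b^2/2+\Gamma/2$. Hence $[u]_r^2\simeq\Gamma\le b^2$.
\end{proof}

Part {\sf b)} of the next corollary extends the nesting property found in \cite{A2}.

\begin{corollary}\label{cor:nest}
Let $g\in\H$ and $n\in\N$, and let $P\ne0$ be a polynomial of degree $m$. Put $X=[\,|P(g)|^{1/n}|g'|\,]^n_{\mu,k}$.
\begin{enumerate}
\item $[\,|P^{(j)}(g)|^{1/(n+j)}|g'|\,]_{\mu,k}^{n+j}\lesssim X$ for $0\le j\le m$, with constants depending only on $m$ and $n$.
\item $\|g\|_{s,k}\lesssim\|g\|_{s',k}\lesssim\sup|g|$ for rational $1\le s\le s'$.
\item If $s=1+m/n$ and $Y=\|g\|_{s,k}^{m+n}$, then $X\lesssim Y+Y^{1/s}$ and $Y\lesssim X+X^{1/s}$, with constants depending on $P$ and $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:discs}, with $D=D(w,\delta)$ running over $\bigcup_r\mathscr D_r(g)$. Part {\sf a)} follows from Bernstein's inequality $\delta^j\|P^{(j)}\|_D\lesssim\|P\|_D$. For {\sf b)}, note that $\delta\le2\sup|g|$ and
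\[
\|g\|_{s,k}\simeq\sup_D\,\delta^{1/s}(|w|+\delta)^{1-1/s}.
\]
For {\sf c)}, use $1+\|P\|_D\simeq1+(|w|+\delta)^m$ and $\delta^{m+n}\lesssim\min(X,Y)$.
\end{proof}

\begin{remark}\label{rem:regular}
Let $k=1$. Suppose that, for some $c>0$ and all $r$, we have $re^{c\ell(r)}<R$ and $\ell(re^{c\ell(r)})\ge c\ell(r)$. Then every density satisfies
\[
[u]_\mu\simeq\sup_{z\ne0}\frac{|z|\,u(z)}{x_\mu(|z|)} .
\]
One inequality follows from the monotonicity of $x_\mu$. The other is Lemma~\ref{lem:potential}~{\sf a)} on the disc of radius $re^{c\ell(r)}$. This applies to the weights $(1-r)^\alpha$, $\exp(-(1-r)^{-a})$ and $\exp(-r^a)$. For them $x_\mu(r)$ is comparable to $(1-r)^{-1}$, $(1-r)^{-1-a}$ and $(1+r)^a$, respectively.
\end{remark}

\section{Auxiliary results}\label{s:aux}

\subsection{The kernel of a $g$-operator}\label{ss:kernel}
On $\H_1$ we have $M_g=S_g+T_g$ and $S_gT_g^n=T_g^nS_g+nT_g^{n+1}$; see \cite[\S3.1]{A2}. By induction on its length, a word with $n$ letters $T_g$ and $m$ other letters therefore equals
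\begin{equation}\label{eq:word}
T_g^nS_g^m+\sum_{j=1}^mc_jT_g^{n+j}S_g^{m-j}\quad\text{on }\H_1,
\end{equation}
with integers $c_j$ independent of $g$. This gives \eqref{eq:normal}. Repeated integration shows that, for $f\in\H_1$,
\begin{equation}\label{eq:kernel}
Lf(z)=\int_0^zK(g(z),g(\zeta))f'(\zeta)\,d\zeta,\qquad
K(w,v):=\sum_{n=0}^NP_n(v)\frac{(w-v)^n}{n!}.
\end{equation}
In particular, $L\H_j\subset\H_j$ for every $j\in\N$.

\subsection{A Hardy-type inequality}\label{ss:hardy}
Fix $0<\varrho<R$, and let $\nu$ be the image of $\mu$ under $r\mapsto\min(r,\varrho)$. For $0<r\le\varrho$, define $x_*(r)$ and $\ell_*(r)=1/x_*(r)$ from $\nu$ in the way $x(r)$ and $\ell(r)$ were defined from $\mu$. Passing from $\mu$ to $\nu$ decreases the left side of \eqref{eq:balance} and does not change the right side. Hence $\ell_*\le\ell$. For $0<r\le\varrho$, put
\begin{equation}\label{eq:radii}
r_0:=r,\qquad\ell_j:=\ell_*(r_j),\qquad r_{j+1}:=r_je^{-\ell_j}.
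\end{equation}
The sequence $\ell_j$ is nondecreasing, so $r_j\to0$.

\begin{lemma}\label{lem:hardy}
Let $M>0$ be a function on $(0,R)$ such that $\log M(r)$ is convex in $\log r$. Assume that $M(r)=O(r^{\gamma k})$ as $r\to0$, where $\gamma>0$. Then
\[
\int M(r_j)\,d\nu(r)\le Ce^{-cj}\int M(r)\,d\nu(r)\qquad(j\ge0),
\]
where $C,c>0$ depend only on $\gamma$.
\end{lemma}

\begin{proof}
{\sf Step 1: powers.}
Let $M(r)=r^\beta$ with $\beta\ge\gamma k$. Put $\beta_1=\max(\beta,k)$ and $d\pi=r^\beta d\nu/\nu_\beta$. We claim that
\begin{equation}\label{eq:claim}
x_*(r_n)\ge2\beta_1\quad\Longrightarrow\quad\pi([r,\varrho])\le6(5/6)^n .
\end{equation}
For $i\le n$, let $x_i=x_*(r_i)\ge2\beta_1$, and put
\[
e_i(s)=(s/r_i)^{x_i-\beta},\qquad E_i=\int e_i\,d\pi .
\]
Since $x_i>k$, the balance condition for $\nu$ at $r_i$ is an equality. It says that $E_i=2\int_{s<r_i}e_i\,d\pi$.

Fix $l\le n$ and $s<r_0$, and let $i'$ be the largest index with $i'\le l$ and $s<r_{i'}$. For $i\le i'$ we have $\log(r_i/r_{i'})\ge(i'-i)\ell_i$, $(x_i-\beta)\ell_i\ge1/2$ and $x_i\ge x_{i'}$. Hence
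\[
e_i(s)\le e^{-(i'-i)/2}e_{i'}(s)\le e^{-(i'-i)/2}\min(1,e_l(s)).
\]
The last inequality uses that $e_l(s)\ge1$ if $i'<l$. Summing over $i$ and integrating, we obtain
\[
Z_l:=E_0+\dots+E_l\le6\min(1,E_l).
\]
Thus $Z_{l-1}\le\frac56Z_l$ and $Z_n\le6$. Since $\pi([r,\varrho])\le E_0=Z_0$, this proves \eqref{eq:claim}.

By \eqref{eq:claim}, the set of $r$ with $x_*(r_n)\ge2\beta_1$ has $\pi$-measure at most $6(5/6)^n$. For any other $r$ we have $\ell_i>1/(2\beta_1)$ for $i\ge n$. So for these $r$ and $j\ge2n$,
\[
(r_j/r)^\beta\le e^{-n\min(1,\gamma)/2}.
\]
Taking $n=\lfloor j/2\rfloor$ gives $\int(r_j/r)^\beta\,d\pi\le Ce^{-cj}$, as required.

{\sf Step 2: the general case.}
We compare $M$ with a sum of powers, a classical device (cf.\ \cite{CK}). Let $\psi(t)=\log M(e^t)$, and let $\lambda_t$ be a supporting affine function of $\psi$ at $t$. Its slope is at least $\gamma k$.

Given $\varepsilon>0$, cover $[\log\varepsilon-j,\log\varrho]$ by a minimal finite family of the open intervals $J_i=\{\psi-\lambda_{t_i}<1\}$, ordered from left to right. By minimality, $J_i\cap J_{i+2}=\emptyset$. It follows that $\lambda_{t_{i+2}}\le\lambda_{t_i}-1$ to the left of $t_i$, and $\lambda_{t_i}\le\lambda_{t_{i+2}}-1$ to the right of $t_{i+2}$. Summing geometric series over even and odd $i$ separately, we see that
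\[
\widetilde M(r):=\sum_ie^{\lambda_{t_i}(\log r)}\lesssim M(r)\qquad(0<r<R).
\]
Also $M(r_j)\le e\widetilde M(r_j)$ for $\varepsilon\le r\le\varrho$. Apply Step~1 to each term of $\widetilde M$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Test functions}
We use radii adapted to the monomials, as Lusky does in \cite{L}. They are selected by the argument of Borel's growth lemma.

\begin{lemma}\label{lem:test}
Let $L$ be given by \eqref{eq:normal}, with $\|L\|_{(k)}<\infty$. Let $0<r<R$ and $\Delta>0$, and let $m\ge\max(k,x(r)/q)$ be an integer. There is a convex combination $f$ of the monomials $(z/r)^j$, $m\le j\le m+3\Delta$, such that $|Lf|^p$ has a harmonic majorant $H$ on $\D_r$ with
\[
H(z)\lesssim\|L\|_{(k)}^p\Bigl(1+\frac1{\Delta\log(r/|z|)}\Bigr).
\]
The constant depends only on $p$ and $q$.
\end{lemma}

\begin{proof}
For $j\ge m$, let $\varrho_j$ be the largest number with $\int_{s\ge\varrho_j}s^{qj}\,d\mu\ge\mu_{qj}/2$. Then also $\int_{s\le\varrho_j}s^{qj}\,d\mu\ge\mu_{qj}/2$, and $r\le\varrho_m\le\varrho_{m+1}\le\cdots$. Put
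\[
t_j:=\log(\varrho_j/r)+1/\Delta .
\]
Starting from $j=m$, replace $j$ by $j+\lfloor1/t_j\rfloor$ for as long as this more than doubles $t_j$. The process stops, at the latest when $t_j>1$, and its steps add up to at most $2\Delta$. So we find $j\in[m,m+2\Delta]$ such that $t_{j+d}\le2t$, where $t=t_j$ and $d=\lfloor1/t\rfloor\le\Delta$. In particular,
\[
(\varrho_{j+d}/r)^d\le e^2,\qquad1/(d+1)\le\min(1,t).
\]

Let $b=\lceil2/p\rceil$, $n=\lfloor d/b\rfloor$, and
\[
\psi(z)=\Bigl(\frac{1+z+\dots+z^n}{n+1}\Bigr)^b,\qquad f(z)=(z/r)^j\psi(z/r).
\]
Then $f$ has the required form, and $\|\psi\|_{H^p}^p\le1/(n+1)\lesssim\min(1,t)$. Since $\deg\psi\le d$, we have $M_p(s,\psi)\le\|\psi\|_{H^p}\max(1,s^d)$. Moreover,
\[
\mu_{q(j+d)}\le2\int_{s\le\varrho_{j+d}}s^{q(j+d)}\,d\mu\le2e^{2q}r^{qd}\mu_{qj}.
\]
Therefore $\|f\|_{p,q}^q\lesssim r^{-qj}\mu_{qj}\|\psi\|_{H^p}^q$.

By \S\ref{ss:kernel}, $Lf=(z/r)^jU$ with $U\in\H$. Hence $\|Lf\|^q_{p,q}\ge\frac12r^{-qj}\mu_{qj}M_p(\varrho_j,U)^q$, and so
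\[
M_p(\varrho_j,U)^p\lesssim\|L\|_{(k)}^p\min(1,t).
\]
Let $H$ be the least harmonic majorant of $|U|^p$ on $\D_{\varrho_j}$. It majorizes $|Lf|^p$ on $\D_r$. By Harnack's inequality,
\[
H(z)\lesssim\|L\|_{(k)}^p\min(1,t)\Bigl(1+\frac1{\log(\varrho_j/|z|)}\Bigr).
\]
Finally, if $h=\log(r/|z|)>0$, then $\log(\varrho_j/|z|)=h+t-1/\Delta\ge t\min(1,\Delta h)$.
\end{proof}

\subsection{Approximate jumps}
Let
\[
Q=\{|\Re\xi|<1,\ 0<\Im\xi<1\},\qquad\Pi=\{|\Re\xi|<2,\ \Im\xi>0\},
\]
and $\Lambda(y)=1+y+\log^+(1/y)$. Let $\mathcal F$ be the normal family of analytic functions $\varphi$ on $\Pi$ with $|\varphi(\xi)|\le\Lambda(\Im\xi)^{2N}$. For $\xi_1\in Q$, the integral $\int_{i\infty}^{\xi_1}$ is taken down the imaginary axis to $i$, and then along the segment $[i,\xi_1]$.

\begin{lemma}\label{lem:jump}
Given $\varepsilon>0$ and $N,j_0\in\N$, there are $J\in\N$ and $C,\vartheta>0$ with the following property. For each $b\in[c_0,2c_0]$ there are coefficients $\alpha_{j_0},\dots,\alpha_J$, of modulus at most $C$, such that
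\[
\Bigl|\int_{i\infty}^{\xi_1}\varphi\sum_{j=j_0}^J\alpha_jF_j'\,d\xi-\varphi(ib)\Bigr|\le\varepsilon
\qquad(\varphi\in\mathcal F,\ \xi_1\in Q)
\]
whenever each $F_j$ is a convex combination of the functions $e^{it\xi}$, $j\le t\le j+\vartheta$.
\end{lemma}

\begin{proof}
Fix $b$. The Taylor series of $\varphi$ at $2i$ converges at $ib$, uniformly for $\varphi\in\mathcal F$. Each $\varphi^{(l)}(2i)$ can be approximated, uniformly on $\mathcal F$, by integrating $\varphi(iy)$ against a derivative of a mollifier. So there is $\chi\in C_c(1,3)$ with
\[
\Bigl|\int\varphi(iy)\chi(y)\,dy-\varphi(ib)\Bigr|\le\varepsilon/4\qquad(\varphi\in\mathcal F).
\]
The compact set $\{e^{i\xi}:\xi\in\overline Q\}\cup[0,e^{-1}]$ has connected complement. Given $\varepsilon'>0$, Mergelyan's theorem gives a polynomial $P$ such that $E(\xi)=e^{ij_0\xi}P(e^{i\xi})$ satisfies
\[
|E|\le\varepsilon'\ \text{ on }Q,\qquad|E(iy)-i\chi(y)|\le\varepsilon'e^{-y}\quad(y\ge1).
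\]
The integrals of $\Lambda(\Im\xi)^{2N}(1+|\xi|)e^{-\Im\xi}$ along our paths are bounded independently of $\xi_1$. So for small $\varepsilon'$, the integral $\int_{i\infty}^{\xi_1}\varphi E\,d\xi$ is within $\varepsilon/2$ of $\varphi(ib)$. Define the $\alpha_j$ by $E=\sum\alpha_j(e^{ij\xi})'$.

By the equicontinuity of $\mathcal F$, the same coefficients give an error of at most $3\varepsilon/4$ for all nearby $b$. Thus finitely many sets of coefficients suffice. Finally, $|F_j'(\xi)-(e^{ij\xi})'|\le C_J\vartheta(1+|\xi|)e^{-\Im\xi}$ for $\vartheta\le1$, so a small $\vartheta$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Sufficient condition}\label{s:upper}

In this section all mixed norms are taken with respect to the truncated measure $\nu$ of \S\ref{ss:hardy}. They are then finite for every continuous function on $\D_R$. The constants do not depend on $\varrho$, so the estimate for $\mu$ follows by letting $\varrho\to R$.

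Let $\Gamma(\xi)=\{z:|z-\xi|<2(|\xi|-|z|)\}$ be the Stolz region with vertex $\xi$. We use three classical facts, valid for $0<t<\infty$.
\begin{enumerate}
\item \emph{Calder\'on's area theorem} \cite{Ca}, \cite[Theorem 7.4]{Pa}. If $h\in\H_1$, then $M_t(r,h)$ is comparable to the $L^t$ mean of $(\int_{\Gamma(\xi)}|h'|^2dA)^{1/2}$ over $|\xi|=r$.
\item \emph{The maximal theorem.} If $W$ is a density and $W^*(\xi)=\sup_{\Gamma(\xi)}W$, then $M_t(r,W^*)\lesssim M_t(r,W)$.
\item \emph{Carleson's embedding theorem.} The integral of $W^t$ against a Carleson measure on $\D_r$ is at most a constant times its Carleson norm times $M_t(r,W)^t$.
\end{enumerate}
The last two follow from their versions for Poisson integrals of $L^2$ functions \cite[Chapter I]{G}, because $W^{t/2}$ is subharmonic.

\begin{proposition}\label{prop:embed}
Let $0<t\le2$ and $0<t'<\infty$. Let $h\in\H_1$ satisfy $|h'|\le W_1v_1+W_2v_2$, where the $W_i$ and $v_i$ are densities and $W_i(z)=O(|z|^k)$. Then
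\[
\|h\|_{t,t'}\lesssim[v_1]_{\mu,k}\|W_1\|_{t,t'}+[v_2]_{\mu,k}\|W_2\|_{t,t'} .
\]
\end{proposition}

\begin{proof}
By the area theorem it suffices to estimate $\mathcal S(\xi)=(\int_{\Gamma(\xi)}W^2v^2\,dA)^{1/2}$ for one pair $W,v$ with $[v]_{\mu,k}=1$. On $\Gamma(\xi)$ we have $W^2\le W^*(\xi)^{2-t}W^t$. H\"older's inequality, the maximal theorem and Fubini's theorem give
\begin{equation}\label{eq:area}
M_t(r,\mathcal S)^t\lesssim M_t(r,W)^{t(1-t/2)}\Bigl(\int_{\D_r}W^tv^2\log\frac r{|z|}\,dA\Bigr)^{t/2}.
\end{equation}

Split $\D_r$ into the annuli $r_{j+1}\le|z|<r_j$ given by \eqref{eq:radii}, and put $y=\log(r_j/|z|)$ on the $j$-th one. Since $\ell_j\le\ell(r_j)$, the restriction of $v^2y\,dA$ to this annulus is a Carleson measure on $\D_{r_j}$ with norm $O(1)$. This handles $j=0$.

For $j\ge1$ we have $\log(r/|z|)\le j\ell_{j-1}+y$. Where $y\ge\ell_{j-1}$, this is at most $(j+1)y$, and Carleson's theorem applies again. Where $y<\ell_{j-1}$, Lemma~\ref{lem:potential}~{\sf a)} on $\D_{r_{j-1}}$ gives $|z|v(z)\lesssim1/\ell_{j-1}$, and we use the monotonicity of the integral means of $W$. Altogether,
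\[
\int_{\D_r}W^tv^2\log\frac r{|z|}\,dA\lesssim\sum_{j\ge0}(j+1)M_t(r_j,W)^t
\lesssim\sup_{j\ge0}\,(j+1)^3M_t(r_j,W)^t .
\]
Together with \eqref{eq:area}, this yields
\[
M_t(r,\mathcal S)^{t'}\lesssim\sum_{j\ge0}(j+1)^{3t'/t}M_t(r_j,W)^{t'} .
\]
Since $\log W$ is subharmonic, $\log M_t(r,W)$ is convex in $\log r$. Integrate against $\nu$ and apply Lemma~\ref{lem:hardy} with $\gamma=t'$.
\end{proof}

\begin{proof}[{\bf Proof of the upper estimate}]
The area theorem gives $\|P_0(S_g)\|_{(k)}\lesssim\sup|P_0(g)|$. It remains to consider $T_g^nP(S_g)$ with $n\ge1$. By homogeneity in $P$, we may assume that $[\,|P(g)|^{1/n}|g'|\,]_{\mu,k}=1$. For $f\in\H_k$ put
\[
u_j=|P^{(j)}(g)|^{1/(n+j)},\qquad U_{j,i}=u_j^i\,|T_g^if|,\qquad U_{j,0}=|f| .
\]
Corollary~\ref{cor:nest}~{\sf a)} gives $[u_j|g'|]_{\mu,k}\lesssim1$. Expanding $P(g(\zeta))$ about $g(z)$ in \eqref{eq:kernel}, we get
\[
T_g^nP(S_g)f=\sum_{j=0}^N(-1)^j\binom{n+j}{j}P^{(j)}(g)\,T_g^{n+j}f .
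\]
So it suffices to prove that $\|U_{j,i}\|_{p,q}\lesssim\|f\|_{p,q}$ for $j\le N$ and $1\le i\le2N$.

As in \cite[\S6]{A2}, we pass to a power of $U_{j,i}$ that is the modulus of an analytic function. Fix an integer multiple $b$ of $n+j$ with $b>\max(p/2,n+j)$, and let
\[
h=P^{(j)}(g)^{bi/(n+j)}(T_g^if)^b,\qquad\beta=(n+j)/i\in(0,b).
\]
Then $|h|=U_{j,i}^b$, and differentiation gives
\[
|h'|\lesssim U_{j,i}^{b-1}U_{j,i-1}\cdot u_j|g'|+U_{j,i}^{b-\beta}U_{j+1,i}^\beta\cdot u_{j+1}|g'| .
\]
Apply Proposition~\ref{prop:embed} with $(t,t')=(p/b,q/b)$, and then H\"older's inequality:
\[
\|U_{j,i}\|_{p,q}^b\lesssim\|U_{j,i}\|_{p,q}^{b-1}\|U_{j,i-1}\|_{p,q}
+\|U_{j,i}\|_{p,q}^{b-\beta}\|U_{j+1,i}\|_{p,q}^\beta .
\]
All these norms are finite, so
\[
\|U_{j,i}\|_{p,q}\lesssim\|U_{j,i-1}\|_{p,q}+\|U_{j+1,i}\|_{p,q}.
\]
Since $U_{j,0}=|f|$ and $U_{N+1,i}=0$ for $i\ge1$, induction finishes the proof.
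\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Necessary condition}\label{s:lower}

Assume that $\|L\|_{(k)}<\infty$. Fix $0<r<R$ and $1\le n\le N$, and put $\rho=|P_n|^{1/n}$ and $u=\rho(g)|g'|$. We will show that
\begin{equation}\label{eq:goal}
[u]_r^n\lesssim\|L\|_{(k)} .
\end{equation}
The left side is finite, and we may assume that it is positive. By Proposition~\ref{prop:discs}, there is $D=D(w,\delta)\in\mathscr D_r(g)$ with $\delta\|\rho\|_D\gtrsim[u]_r$. With $K$ as in \eqref{eq:kernel}, put
\[
G=\frac{\tilde g-w}\delta,\qquad K_D(s,t)=K(w+\delta s,w+\delta t),\qquad
\kappa=\max_{|s|,|t|\le1}|K_D(s,t)| .
\]
Since $(\partial_s^nK_D)(t,t)=\delta^nP_n(w+\delta t)$, Bernstein's inequality gives $[u]_r^n\lesssim\kappa$. So it is enough to prove that $\kappa\lesssim\|L\|_{(k)}$.

\medskip
\noindent{\sf Step 1: choice of a starting point.}
Choose $|s_0|\le1$ with $\max_{|t|\le1}|K_D(s_0,t)|=\kappa$. By Lemma~\ref{lem:poly}, there is $\eta\in(1/4,1/2)$ such that $|K_D(s_0,t)|\gtrsim\kappa$ whenever $|t|=\eta$.

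Since $D\in\mathscr D_r(g)$, there is a zero of $G$ in $\Sigma$ from which $|G(B_t)|$ reaches $1$ before time $\tau$ with probability at least $1/2$. It must first reach $\eta$. By the strong Markov property, some $a\in\Sigma$ with $|G(a)|=\eta$ has the same property. The polynomial $\pi(s)=K_D(s,G(a))$ then satisfies $\|\pi\|_\D\gtrsim\kappa$.

After a rotation of $\D_R$ we may assume that $a=ih$, with $0<h<c_0\ell$. Let $m=\lceil c_0/h\rceil$. Then
\[
m\ge x(r)\ge k,\qquad b:=mh\in[c_0,2c_0].
\]

\medskip
\noindent{\sf Step 2: the kernel is large with positive probability.}
Start $B_t$ at $a$, and let $\sigma$ be the first time that $mB_t\notin Q$ or $|G(B_t)|=1$. Comparison with the unit half-disc shows that $mB_t$ leaves $Q$ through its bottom side with probability at least $1-\frac4\pi\arctan b>7/8$. Hence, with probability at least $3/8$, we have $mB_\sigma\in Q$ and $|G(B_\sigma)|=1$.

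For an open set $F\subset\T$, the probability that $G(B_\sigma)\in F$ is at most the harmonic measure of $F$ in $\D$ at $G(a)$. As $|G(a)|<1/2$, this is at most three times the normalized length of $F$. Apply Lemma~\ref{lem:poly}~{\sf b)} to $\pi$. We obtain an event $\mathcal E$ with $\PP_a(\mathcal E)\ge1/4$ on which
\begin{equation}\label{eq:event}
mB_\sigma\in Q,\qquad|G(B_\sigma)|=1,\qquad|K_D(G(B_\sigma),G(a))|\ge c_1\kappa .
\end{equation}
Here $c_1>0$ depends only on $N$.

\medskip
\noindent{\sf Step 3: growth of $G$.}
Let $\xi\in\Pi$, and join $a$ to $\xi/m$ by a horizontal segment followed by a vertical one. Call this path $\gamma$. Since $1/m\le\ell$, Lemma~\ref{lem:potential}~{\sf a)} gives
\[
\int_{\tilde g\circ\gamma}\rho(v)\,|dv|=\int_\gamma\tilde u\,|d\zeta|\lesssim[u]_r\,\Lambda(\Im\xi).
\]
Suppose that $A=|G(\xi/m)|\ge2$. Then $\tilde g\circ\gamma$ crosses the annulus given by Lemma~\ref{lem:poly} for $P_n$ and $D(w,A\delta)$. So the left side is $\gtrsim A\delta\|\rho\|_D\gtrsim A[u]_r$. Consequently $|G(\xi/m)|\lesssim\Lambda(\Im\xi)$ on $\Pi$.

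The degree of $K_D$ in $t$ is at most $2N$. Hence there is $C_1$, depending only on $N$, such that
\begin{equation}\label{eq:family}
\xi\longmapsto(C_1\kappa)^{-1}K_D(s,G(\xi/m))\quad\text{belongs to $\mathcal F$ whenever $|s|\le1$.}
\end{equation}

\medskip
\noindent{\sf Step 4: testing.}
Apply Lemma~\ref{lem:jump} with $\varepsilon=c_1/(2C_1)$ and $j_0=\lceil1/q\rceil$. For $j_0\le j\le J$, let $f_j$ and $H_j$ be given by Lemma~\ref{lem:test}, with $jm$ in place of $m$ and with $\Delta=\vartheta m/3$. Since $\Delta h\ge\vartheta c_0/3$, we have $H_j(re^{ia})\lesssim\|L\|_{(k)}^p$.

The functions $F_j(\xi)=f_j(re^{i\xi/m})$ are admissible in Lemma~\ref{lem:jump}. Put $f=\sum\alpha_jf_j$. If $m\zeta\in Q$ and $|G(\zeta)|\le1$, then \eqref{eq:kernel} reads
\[
Lf(re^{i\zeta})=\int_{i\infty}^{m\zeta}K_D(G(\zeta),G(\xi/m))\sum_j\alpha_jF_j'(\xi)\,d\xi .
\]
By \eqref{eq:family} and Lemma~\ref{lem:jump}, this differs from $K_D(G(\zeta),G(a))$ by at most $c_1\kappa/2$. So \eqref{eq:event} gives $|Lf(re^{iB_\sigma})|\ge c_1\kappa/2$ on $\mathcal E$. The functions $H_j$ are nonnegative and harmonic, and therefore
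\[
\kappa^p\lesssim\E_a\bigl[1_{\mathcal E}|Lf(re^{iB_\sigma})|^p\bigr]
\lesssim\sum_j\E_a\bigl[1_{\mathcal E}H_j(re^{iB_\sigma})\bigr]
\le\sum_jH_j(re^{ia})\lesssim\|L\|_{(k)}^p .
\]
This proves \eqref{eq:goal}. Taking the supremum over $r$ bounds every term with $n\ge1$ in Theorem~\ref{thm:main}.

\medskip
\noindent{\sf Step 5: the term $n=0$.}
By Step~4 and the upper estimate, $\|T_g^nP_n(S_g)\|_{(k)}\lesssim\|L\|_{(k)}$ for $n\ge1$. Hence $\|P_0(S_g)\|_{(k)}\lesssim\|L\|_{(k)}$. The derivative of $P_0(S_g)^jz^k$ is $kz^{k-1}P_0(g)^j$, and $f\mapsto f'(z)$ is a bounded functional on $A^{p,q}_\mu$. Taking $j$-th roots and letting $j\to\infty$, we get $|P_0(g(z))|\le\|P_0(S_g)\|_{(k)}$. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Proof of Theorem~\ref{thm:slope}}

{\sf a)} By Theorem~\ref{thm:main} and Corollary~\ref{cor:nest}, $\|L\|_{(1)}$ is finite if and only if $g\in\B^s_\mu$. It remains to check that $L1\in A^{p,q}_\mu$ in that case.

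We have $[\,|g'|\,]_\mu<\infty$ by Corollary~\ref{cor:nest}~{\sf b)}. Let $g_0=g-g(0)$, and let $b\ge2$ be an integer. Apply Proposition~\ref{prop:embed} to $h=g_0^b$, with $k=t=t'=1$. For the truncated measures it gives
\[
\|g_0\|_{b,b}^b\lesssim[\,|g'|\,]_\mu\|g_0\|_{b-1,b-1}^{b-1}\le[\,|g'|\,]_\mu\|g_0\|_{b,b}^{b-1}.
\]
Hence $g\in A^{b,b}_\mu$ for every $b$. Since $L1$ is a polynomial in $g$, it belongs to $A^{p,q}_\mu$.

{\sf b)} We first show that a bounded $L\in\A_g$ is compact if and only if $\|L\|_{(k)}\to0$. Note that bounded sets in $A^{p,q}_\mu$ are normal families, and that $L$ is continuous for locally uniform convergence.

Unit vectors $f_k\in\H_k$ tend to zero locally uniformly, by Schwarz's lemma. So $\|Lf_k\|_{p,q}\to0$ if $L$ is compact. Conversely, let $f_j$ be a sequence in the unit ball that tends to zero locally uniformly. Its Taylor polynomials of degree less than $k$ tend to zero in norm. Hence $\limsup_j\|Lf_j\|_{p,q}\lesssim\|L\|_{(k)}$ for every $k$, and $L$ is compact if $\|L\|_{(k)}\to0$.

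The constants in Theorem~\ref{thm:main} and Corollary~\ref{cor:nest} do not depend on $k$. So $\|L\|_{(k)}\to0$ if and only if $P_0=0$ and $\|g\|_{s,k}\to0$.

{\sf c)} Apply Theorem~\ref{thm:main} to \eqref{eq:word}. By Corollary~\ref{cor:nest}~{\sf b)}, the contribution of the first term dominates the others.\qed

\section{Proof of Theorem~\ref{thm:limits}}

\subsection{Proof of {\sf a)} and {\sf b)}}
Note that $H^2=\mathcal D_w$ for $w(z)=\frac2\pi\log\frac1{|z|}$. So let $X=\mathcal D_w\subset H^2$. The inclusion is continuous by the closed graph theorem, and hence
\begin{equation}\label{eq:growth}
|f(z)|\lesssim\|f\|_X(1-|z|)^{-1/2}.
\end{equation}
Positive finite rank operators are dense in the positive compact ones, and the square root is norm continuous. It is therefore enough to approximate a form $\sum_{j=1}^J|\lambda_j(f)|^2$, with $\lambda_j\in X^*$, uniformly on the unit ball of $X$.

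Choose distinct points $\xi_1,\dots,\xi_J\in\T$. Consider the functionals $f\mapsto\int_0^{\xi_j}f\chi\,d\zeta$, where $\chi$ is continuous with compact support in the open segment $(0,\xi_j)$. They separate the points of the Hilbert space $X$, so they are dense in $X^*$. Choose such a $\chi_j$ for each $\lambda_j$. By Mergelyan's theorem on $\bigcup_j[0,\xi_j]$ and by \eqref{eq:growth}, there is a polynomial $h$ such that each functional $f\mapsto T_hf(\xi_j)$ is as close to $\lambda_j$ as we wish.

Fix $h$. By \eqref{eq:growth}, the family $\{T_hf:\|f\|_X\le1\}$ is bounded and equicontinuous on $\overline\D$. So weak$^*$ convergent measures on $\overline\D$ converge uniformly on the functions $|T_hf|^2$. By the theorems of Fej\'er and Fej\'er--Riesz, there is a polynomial $P\ne0$ such that $\frac1{2\pi}\int_\T|T_hf|^2|P|^2\,d\theta$ is uniformly close to $\sum_j|T_hf(\xi_j)|^2$.

Put $u_n=z^nP/\|z^n\|_X$. Then
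\[
|u_n'|^2w\,dA=|P+zP'/n|^2\,d\pi_n,\qquad d\pi_n=\frac{n^2|z|^{2n-2}w\,dA}{\|z^n\|_X^2}.
\]
The $\pi_n$ are rotation invariant probability measures. Since $\inf_n\|z^n\|_X>0$, they tend weak$^*$ to normalized arc length on $\T$. Thus
\[
\|T_{u_n}T_hf\|_X^2=\int_\D|T_hf|^2|u_n'|^2w\,dA\longrightarrow\frac1{2\pi}\int_\T|T_hf|^2|P|^2\,d\theta ,
\]
uniformly on the unit ball. This proves {\sf a)}.

Now suppose that $X\ne H^2$. Then $\|z^n\|_X\to\infty$ along a subsequence, to which we restrict. Hence $\sup|u_n|\to0$, and so $\|T_{u_n}\|_{H^2\to H^2}\to0$. On the other hand, $T_h$ and the $T_{u_n}$ are uniformly bounded from $H^2$ to $X$, by the rotation invariance of $w\,dA$ and $\pi_n$. It follows that $T_hT_{u_n}$ and $T_{u_n}^2$ tend to zero in norm on $X$. For $g=\eta h+u_n/\eta$ we have
\[
T_g^2-T_{u_n}T_h=\eta^2T_h^2+T_hT_{u_n}+\eta^{-2}T_{u_n}^2 .
\]
This is small if we first take $\eta>0$ small and then $n$ large, which proves the approximation in {\sf b)}. In this process $\|T_g^2\|$ stays bounded. But $\|u_n\|_X\to\|P\|_{H^2}>0$, so $\|T_g1\|_X=\|g-g(0)\|_X$ becomes arbitrarily large.\qed

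\subsection{Proof of {\sf c)}}
We use a classical domain of rooms and corridors. For $j\ge1$, let $h_j=4^{-j}$ and $I_j=(h_j,h_j+h_j^4)$, and put
\[
\Omega_0=(0,1)\times(-1,0),\qquad C_j=I_j\times[0,h_j],\qquad R_j=(h_j,2h_j)^2 .
\]
Their union $\Omega$ is a bounded simply connected domain. Let $g$ map $\D$ conformally onto $\Omega$, with $z_0=g(0)\in\Omega_0$, and let $\omega=|g'|^2$. Consider the following two estimates for analytic $F$ on $\Omega$ with $F(z_0)=0$:
\begin{equation}\label{eq:poincare}
\int_\Omega|F|^2\,dA\lesssim\int_\Omega\frac{|F'|^2}{|z|^2}\,dA,\qquad
\int_\Omega|F|^2\,dA\lesssim\int_\Omega|F'|^2\,dA .
\end{equation}
By a change of variables, the first is equivalent to the boundedness of $T_{g^2}$ on $A^2_\omega$, and the second to that of $T_g$.

Let $E=\int_{\Omega_0}|F'|^2\,dA$. The Poincar\'e and trace inequalities on the square give $\int_{\Omega_0}|F|^2\,dA+\|F\|_{L^8(0,1)}^2\lesssim E$. By H\"older's inequality, the mean of $|F|^2$ over $I_j$ is then $O(E/h_j)$. Join a point of $C_j\cup R_j$ to $I_j$ by horizontal and vertical segments, and for points of $R_j$ average over the endpoint in $I_j$. The Cauchy--Schwarz inequality yields
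\[
\int_{C_j\cup R_j}|F|^2\,dA\lesssim h_jE+h_j^{-1}\int_{C_j\cup R_j}|F'|^2\,dA .
\]
Since $|z|\lesssim h_j$ on $C_j\cup R_j$, summing over $j$ proves the first estimate in \eqref{eq:poincare}.

To disprove the second, we use the link between the analytic and the real Poincar\'e inequality observed by Hamilton \cite{H}. Let $\phi_j$ be equal to $\Im z/h_j$ on $C_j$, to $1$ on $R_j$, and to $0$ elsewhere. In $L^2(\Omega)$,
\[
\|\nabla\phi_j\|^2=h_j^3,\qquad\inf_{c}\|\phi_j-c\|^2\gtrsim h_j^2 .
\]
Decompose $\phi_j=\phi+\Re F+c$ orthogonally for the Dirichlet integral, where $\phi\in W_0^{1,2}(\Omega)$, $F$ is analytic and $F(z_0)=0$. As $\Omega$ is bounded, $\|\phi\|\lesssim\|\nabla\phi\|$. The second estimate in \eqref{eq:poincare} would then give $\|\phi_j-c\|\lesssim\|\nabla\phi_j\|$, which is false for large $j$.\qed

\end{document}
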